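# Unbounded propagation of a two-particle ring near the Fermi level of a 2d Anderson insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two particles with a strong ring-shaped attraction above a frozen Fermi sea on a disordered square lattice. For every ring and every filling factor we construct a periodic potential which, together with an arbitrarily weak uniform magnetic field, makes the pair delocalized in the infinite system. All one-particle states are exponentially localized. Nevertheless, for every $\gamma<1/2$, coupled pairs with energy just below $2E_F$ reach the distance $T^\gamma$ in time $T$ with a probability bounded below by a fixed power of $1/T$. The result is proved rigorously. Its origin is a nonzero Chern number which the pair has and a single particle does not.

PACS numbers: 72.15.Rn, 71.30.+h, 73.43.-f

&nbsp;

Two interacting particles (TIP) in a random potential can travel together much farther than the one-particle localization length $l_1$ [1–3]. For a short range interaction the effect is expected to fade near the Fermi level [3]. Lages and Shepelyansky [4] found a geometrical way around this obstacle in two dimensions (2d). If the attraction acts on a ring of large radius, the rotation of the pair imitates a third dimension. On lattices of up to $40\times40$ sites they observed extended pairs with negative binding energy above a frozen Fermi sea. As they pointed out, the third dimension is finite, so the localization length of these pairs is large but finite. TIP transitions in 2d were also reported numerically for a short range interaction [5] and for Coulomb repulsion in a magnetic field [6]. For the Hubbard interaction, later computations on larger systems found that all pair states are localized [7]. The rigorous theorems for random lattices also establish localization, at strong disorder or weak interaction [8]. Extended pairs are known in nonrandom systems, such as Aharonov–Bohm cages [9] and quasiperiodic chains [10]. To our knowledge there has been no proof that a finite range pair potential can delocalize two particles in a 2d random lattice whose one-particle states are all localized.

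In this paper we give such a proof. We keep the ring interaction, the uniformly distributed disorder and the frozen Fermi sea of Ref. [4], and we add a weak magnetic field and a periodic potential adapted to the ring. The potential is antiperiodic along a grid of lines, so that it stops one particle but cancels for a pair of suitable size. A related cancellation occurs in quasiperiodic chains [10,11]. The field then gives the pair a band with nonzero Chern number. Topological bands of bound pairs in clean lattices are known [12]. It is also known that a Chern band cannot be completely localized [13,14], and for one particle this gives a transport exponent of at least $1/4$ [15]. These theorems do not cover the Cooper problem, because the Pauli projector depends on the disorder in a nonlocal, nonmonotone and discontinuous way. The estimates needed to handle it are proved in the Appendix.

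The one-particle Hamiltonian on $\mathbb Z^2$ is

$$(h\psi)_n=(\Lambda_n+E_n)\psi_n+V\sum_{|m-n|=1}e^{i\theta_{nm}}\psi_m .\tag{1}$$

Here the $E_n$ are independent and uniform in $[-W/2,W/2]$, and $\Lambda$ is periodic. The phases describe $\varphi$ flux quanta per plaquette in the Landau gauge. The interaction equals $U<0$ when $\big||n_1-n_2|-R\big|\le\Delta R$ and vanishes otherwise. We measure energies in units of $|U|$, so the interaction is $-D$, where $D$ projects on the configurations inside this ring.

The Fermi energy $E_F$ is the lowest energy at which the integrated density of states of $h$ reaches the filling factor $\mu$. Let $Q$ project on the one-particle states above $E_F$. The pair is described by

$$H=\Pi\,(H_0-D)\,\Pi,\qquad H_0=h\otimes1+1\otimes h,\qquad \Pi=Q\otimes Q,\tag{2}$$

acting on the symmetric functions in the range of $\Pi$. No high energy cut-off is imposed. A configuration $x=\{n_1,n_2\}$ has center $X_x=(n_1+n_2)/2$, and we write $|x-y|=|X_x-X_y|$. For a real energy filter $g$ we define

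$$w_T(x,y)=\int_0^\infty\frac{dt}{T}\,e^{-t/T}\,\big|\langle y|e^{-itH}g(H)\Pi|x\rangle\big|^2,\qquad 
\mathcal P_T(s)=\mathbb E\sum_{x}\sum_{|y-x|>s}w_T(x,y).\tag{3}$$

Both $x$ and $y$ are inside the ring, $x$ runs over one period cell of the clean Hamiltonian, and $\mathbb E$ is the disorder average. Thus $\mathcal P_T(s)$ measures the probability that the pair has traveled farther than $s$ and is still coupled.

**Theorem.** *Let $R,\Delta R\ge1$, $0<\mu<1$ and $0<\delta\le1/2$. For arbitrarily large integers $q$ there are $q$-periodic potentials $\Lambda^0,\Lambda^1$ and a constant $C_0$ with the following property. Take*

$$\varphi=\frac1{6q^2},\qquad \Lambda=\Lambda^0+V^2\Lambda^1,\qquad V^{7/2}\le W\le V^{5/2},$$

*with $V>0$ small enough. Then:*

*(a) Almost surely the whole spectrum of $h$ is pure point, and $\mathbb E\sup_t|\langle m|e^{-ith}|n\rangle|\le C(V)e^{-|n-m|/l_1}$ with $l_1\le C/\ln(1/V)$. The Fermi level lies in a partially filled band.*

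*(b) All energies in $I=[-1-C_0V^2,-1]$ have binding energy $-\delta<E-2E_F<0$. For every smooth $g$ equal to $1$ near $I$, and every $0<\gamma<1/2$,*

$$\mathcal P_T(T^\gamma)\ \ge\ T^{-110}\qquad\text{for all sufficiently large }T.\tag{4}$$

By (4), the $p$-th moment of the pair displacement is at least $T^{\gamma p-110}$. The high moments therefore diverge, and the transport exponent defined by $p\to\infty$ is at least the diffusive value $1/2$. Without interaction all moments stay bounded, by (a).

To construct $\Lambda$, let us first leave out the disorder and the Fermi sea. Among the lattice vectors of the ring with two positive components, let $r_0$ be a longest one. For $e=(1,0)$ and $e=(0,1)$ the vector $r_0+e$ is outside the ring. The vector $r_0-e$ is inside, since $\Delta R\ge1$. Choose $q\ge300$ such that $q>4(R+\Delta R)$, $12/q<1-\mu$ and $\mu q^2$ is not an integer. At least one of any three consecutive integers satisfies the last condition.

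Let $N$ be the grid of sites having at least one coordinate divisible by $q$. We call $N\cup(N+r_0)$ the *tracks*, their remaining neighbors the *buffer*, and all other sites the *reservoir*. The reservoir has density at least $1-12/q>\mu$. Modulo $q$, join $n$ to $n+r_0$ for each $n\in N$. The three points $n,n+r_0,n+2r_0$ cannot all belong to $N$, so the tracks split into chains of two or three sites. We define $\Lambda^0$ as follows.

- Along the $j$-th chain it alternates between $a_j$ and $-a_j$, with distinct $a_j\in(0,1/10)$.
- On the buffer sites of a cell it takes distinct values in $(1/5,1/4)$.
- On the reservoir sites of a cell it takes distinct values in $(-1/2+\delta/4,\,-1/2+\delta/3)$.

This choice has two consequences.

(P1) Different sites with equal $\Lambda^0$ differ by $0$ or $\pm2r_0$ modulo $q$. They are at least 4 steps apart, and at least $q$ steps apart in the reservoir.

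(P2) The energy $\Lambda^0_{n_1}+\Lambda^0_{n_2}-D$ equals $-1$ exactly on the set $\mathcal S$ of configurations $\{n,n+r_0\}$ with $n\in N$.

Indeed, outside the ring this energy exceeds $-1$. Inside the ring we need $\Lambda^0_{n_1}=-\Lambda^0_{n_2}$. The two sites must then be consecutive in a chain modulo $q$, and the size of $q$ forces $n_1-n_2=\pm r_0$.

Each reservoir value produces a band of width $O(V)$ with $q^{-2}$ states per site. Hence $E_F$ lies inside one of these bands, and $-1+\delta/3<2E_F<-1+3\delta/4$ for small $V$. This gives the statements of the theorem about $E_F$ and the binding energy.

By (P1), one particle moves between resonant sites only in the order $V^4\ll W$. The pair moves on $\mathcal S$ in the order $V^2\gg W$. Label $\mathcal S$ by $n\in N$ and write the second order effective Hamiltonian as $-1+V^2K$. A step from $n$ to $n+e$ passes through one intermediate state inside the ring and one outside. Their detunings are $d$ and $1-d$, where $d=\Lambda^0_{n+e}-\Lambda^0_n$ and $0<|d|<1/5$. Therefore

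$$K_{n,n+e}=-\frac{1}{d(1-d)}\,\exp\big(i\theta_{n,n+e}+i\theta_{n+r_0,n+r_0+e}\big)\neq0 .\tag{5}$$

There are no longer hops in this order. The diagonal element $K_{nn}$ is a fixed periodic function plus $\Lambda^1_n+\Lambda^1_{n+r_0}$. Since the chains have no loops, we can give $K_{nn}$ any $q$-periodic real values by choosing $\Lambda^1$.

The grid $N$ consists of junctions connected by links of $q-1$ sites. Let $J$ be the tridiagonal block of $K$ on one link. Eliminating the link at zero energy produces a hopping between its junctions, equal up to sign to the product of the amplitudes (5) divided by $\det J$. Choose the first $q-2$ diagonal entries of $J$ so that their principal minor is nonzero. Then $\det J$ is a nonconstant affine function of the last entry, and we fix this entry so that the hopping equals its magnetic phase factor. We fix the junction entries so that the resulting diagonal term is $3/2$.

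The flux through a grid cell, counted for both particles, is $2\varphi q^2=1/3$. Thus

$$K=O^\dagger\Big[\big(\textstyle\bigoplus J\big)\oplus\big(h_{1/3}+\tfrac32\big)\Big]O,\tag{6}$$

where $O$ is periodic and invertible, and $h_{1/3}$ is the Harper operator with flux $1/3$. The spectrum of $h_{1/3}$ is the set $|\epsilon^3-6\epsilon|\le4$. The value $-3/2$ lies in its first gap, and the band below has Chern number $\pm1$ [16]. Congruent invertible Bloch matrices have isomorphic negative spectral bundles, and the finite blocks $J$ contribute a trivial bundle. Hence $K$ is invertible, and its negative spectral projector $P_K$ has Chern number $\pm1$. The operator $K$ does not depend on $V$. We set $C_0=\|K\|+1$ and denote the ends of $I$ by $E_-<E_+$.

We now return to the disordered Fermi sea. The buffer keeps the occupied orbitals away from the tracks. However, we cannot assume that $H$ has a spectral gap at $E_\pm$. A rare orbital near $E_F$ can be shared between sites inside and outside the ring of its partner, and can then have any interaction energy between $-1$ and $0$.

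We therefore attach an integer index to each large square. An induction on the length scale shows that, with high probability, this index vanishes at $E_-$ and is nonzero at $E_+$. If (4) failed, two disjoint squares would have equal indices with high probability at every energy in $I$. Being independent, these indices would be almost deterministic. They could then not change between $E_-$ and $E_+$, because the pair levels are random. The Appendix carries out this argument and proves the localization in (a).

In conclusion, a ring attraction can turn completely localized particles into pairs that propagate without limit, at any filling and arbitrarily close to the Fermi level. The theorem does not cover the uniform zero-field lattice of Ref. [4], where eventual localization is expected. It gives neither absolutely continuous spectrum nor a diffusion constant. By analogy with the quantum Hall effect, we expect the delocalized energies to be isolated. The exponent 110 and the very small threshold for $V/|U|$ have not been optimized. Whether the magnetic field alone suffices, without the periodic potential, remains open.

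## Appendix

The constants $c,C$ may depend on $R,\Delta R,q,\delta$, but not on $V$, $W$ or the length scale. In step 7 they may also depend on $V,W,g,\gamma$. A subscript $B$ means that an operator is built from the restriction $h_B$ of $h$ to $B\subset\mathbb Z^2$, with the same $E_F$, and is extended by zero. The symbol $\chi$ denotes a coordinate projector.

*1. One-particle localization.* Given a nonreal $z$, let $F$ be the level set of $\Lambda^0$ whose value is closest to $\operatorname{Re}z$. The resolvent on $B\setminus F$ has a convergent Neumann series in $V$. Eliminating these sites, we find for $G_B=(h_B-z)^{-1}$

$$\chi_FG_B\chi_F=\big[\Lambda_n+E_n-z+\Sigma(z)\big]^{-1}.\tag{A1}$$

The matrix $\Sigma$ does not depend on the $E_n$ with $n\in F$. Its diagonal elements and their $z$-derivatives are $O(V^2)$. For $n\ne m$ we have $|\Sigma_{nm}|\le(CV)^{|n-m|_1}$.

For $n,m\in F$ let $f(m)$ be the average of $|G_B(n,m)|^{1/2}$ over the energies on $F$. As a function of $E_m$, the element $G_B(n,m)$ has the form ${\rm const}/(E_m-\beta)$. The decoupling inequality [17] states that, for all complex $\alpha,\beta$,

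$$\mathbb E\,\big|(E_m-\alpha)/(E_m-\beta)\big|^{1/2}\ge cW^{1/2}\,\mathbb E\,|E_m-\beta|^{-1/2}.$$

Applied to (A1), it gives

$$cW^{1/2}f(m)\le\delta_{nm}+\sum_{m'\ne m}(CV)^{|m-m'|_1/2}f(m').$$

By (P1), $k=|m-m'|_1\ge4$, so $W^{-1/2}V^{k/2}\le V^{k/16}$. We iterate the inequality and restore the other sites by the Neumann series. The result is

$$\mathbb E\,|G_B(n,m)|^{1/2}\le CW^{-1/2}\,V^{|n-m|_1/20}\tag{A2}$$

for all $n,m,B,z$. For a bounded disorder density, such a uniform exponential bound implies pure point spectrum and exponential decay of $\mathbb E\sup_t|e^{-ith}(n,m)|$ at a proportional rate [17]. This proves (a).

*2. Locality and reduction to the ring.* Let $L\ge V^{-10}$ and $\ell=L^\varepsilon$, with fixed $0<\varepsilon\le1/100$. We take $\varepsilon=1/100$ in steps 5 and 6. A quantity is *negligible* if it is $O(L^{-k})$ for every $k$, uniformly in $V$. Rows of matrices are measured in the $\ell^2$ norm.

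Call a square $B$ of side $L$ *regular* if the following holds for all rectangles $B_1\subset B_2\subset B$, also for $B_2=\mathbb Z^2$, and for all $n\in B_1$:

- Row $n$ of $Q_{B_2}$ is negligible beyond the distance $\ell$.
- It differs negligibly from row $n$ of $Q_{B_1}$ if ${\rm dist}(n,B_2\setminus B_1)>\ell$.

A square fails to be regular with negligible probability. To see this, write $1-Q$ as a contour integral of $G$, as in Ref. [14], and use

$$|G|\le|\operatorname{Im}z|^{-1/2}|G|^{1/2},\qquad |G_{B_1}-G_{B_2}|\le|2/\operatorname{Im}z|^{3/4}\,|G_{B_1}-G_{B_2}|^{1/4}.$$

The difference is a sum of products $VG_{B_1}G_{B_2}$ over boundary bonds. By (A2) and the Cauchy–Schwarz inequality, both errors have expectation at most $L^Ce^{-c\ell}$. Markov's inequality and a union bound finish the argument.

Put

$$G^0_B(z)=\Pi_B(H_{0,B}-z)^{-1},\qquad M_B(z)=DG_B^0(z)D,\qquad A_B=1-M_B .$$

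The resolvent identity gives

$$\Pi_B(H_B-z)^{-1}=G_B^0+G_B^0DA_B^{-1}DG_B^0,\qquad A_B^{-1}=1+D\Pi_B(H_B-z)^{-1}D.\tag{A3}$$

For $E\in I$ let $\Gamma_E$ be the rectangle with corners $-4\pm i$ and $E\pm i$. The function $G_B^0$ is analytic inside it, because $E<2E_F$. The projector on the pair states below $E$ is therefore

$$P_B(E)=\frac{i}{2\pi}\oint_{\Gamma_E}G_B^0DA_B^{-1}DG_B^0\,dz.\tag{A4}$$

For $-5\le\operatorname{Re}z\le-1+\delta/6$ and $|\operatorname{Im}z|\le1$ we can write $G_B^0=\Pi_Bf(H_{0,B}-\operatorname{Re}z)$. Here $f$ is uniformly smooth, and $f(u)=1/(u-i\operatorname{Im}z)$ for $u\ge\delta/8$. A smooth function is approximated with negligible error by its Chebyshev expansion of degree $\ell$. Hence, in a regular square and up to negligible errors, $G^0$ moves each particle by at most $2\ell$. Also, row $x$ of $G^0$ is the same for $B_1$ and $B_2$ when both particles of $x$ are farther than $3\ell$ from $B_2\setminus B_1$.

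For two different volumes we shall use

$$A_{B'}^{-1}-A_B^{-1}=A_B^{-1}(A_B-A_{B'})A_{B'}^{-1}.\tag{A5}$$

Suppose that $B$ has side $L$ and lies in a regular square $B'$ of side at most $L^2$, and that $\|A_B^{-1}\|$ is polynomially bounded. Take $\ell$ for the larger square. Up to negligible terms, row $x$ of $A_B^{-1}(A_B-A_{B'})$ is then supported within $10\ell$ of $\partial B$. The sum of its moduli is at most

$$L^2\max_{{\rm dist}(u,\partial B)\le10\ell}|A_B^{-1}(x,u)|.\tag{A6}$$

*3. Wegner estimate for the pair.* For $E\in I$, a square $B$ of side $L$, and $L^{-100}\le\eta\le\delta/100$, we claim that

$$\mathbb P\big\{{\rm dist}(E,{\rm spec}\,H_B)\le\eta\big\}\le CL^2\ell^2\eta/W.\tag{A7}$$

Let $\mathcal N(u)$ count the eigenvalues of $H_B$ not exceeding $u$. By the Birman–Schwinger principle, it also counts the eigenvalues of $M_B(u)$ that are at least $1$. Put $\sigma=3\eta$ and $u=E-2\eta$. Define a primed realization by $E_n'=E_n+\sigma$ modulo $W$. It has the same distribution as the original one.

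Let $B_n$ be the intersection of $B$ with the square of side $8\ell$ around $n$. Call $n$ a *defect* if some energy in $B_n$ wraps around, or if $h_{B_n}$ has an eigenvalue in $[E_F-\sigma,E_F]$. The one-particle Wegner bound [18] says that the mean density of states per site is at most $1/W$. So $n$ is a defect with probability at most $C\ell^2\sigma/W$.

If $n$ is not a defect, then $h'_{B_n}=h_{B_n}+\sigma$ and $Q'_{B_n}=Q_{B_n}$. Suppose $B$ is regular for both realizations. By step 2, the rows of $M_B'(u+2\sigma)$ and $M_B(u)$ agree up to negligible errors unless a particle sits on a defect. With $k$ defects, their difference is thus a matrix of rank at most $Ck$ plus a negligible matrix.

Moreover, $M_B'(u+2\sigma)\ge(1+c\sigma)M_B'(u+\sigma)$, and $c\sigma$ exceeds the negligible error. The min-max principle gives $\mathcal N'(u+\sigma)\le\mathcal N(u)+Ck$. Irregular realizations contribute negligibly to averages, since $\mathcal N\le CL^2$. Therefore $\mathbb E[\mathcal N(u+\sigma)-\mathcal N(u)]\le CL^2\ell^2\sigma/W$, which implies (A7).

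*4. A local index.* We use the spectral localizer [19], in a local form close to that of Ref. [20]. Let $P$ be an orthogonal projector and $\Omega$ a bounded convex set in the plane. Let $\chi_\Omega$ select the configurations with center in $\Omega$, and put

$$\mathcal L=\begin{pmatrix}S&Z^\dagger\\ Z&-S\end{pmatrix},\qquad S=\chi_\Omega(1-2P)\chi_\Omega,\qquad Z=\frac{X_1+iX_2-a}{\rho}.\tag{A8}$$

Configurations on which $P$ is diagonal give $2\times2$ blocks of zero signature and can be omitted. For all projectors used below, only finitely many configurations remain.

Say that $P$ is *$\lambda$-local on $\Omega$*, with $\lambda\ge1$, if

$$\sum_{X_x\in\Omega,\ |x-y|>\lambda}|P(x,y)|\le\frac1{100\,{\rm diam}\,\Omega}.$$

Assume this, take $\rho\ge100\lambda$, and let $\Omega$ contain the disc of radius $2\rho$ around $a$. For an operator $S'$ of range $\lambda$, Bernstein's inequality applied to $e^{ikX_j}S'e^{-ikX_j}$ gives $\|[X_j,S']\|\le\lambda\|S'\|$. Adding the small long range part of $S$, we get $\|[X_j,S]\|\le2\lambda$. So the off-diagonal blocks of $\mathcal L^2$ have norm at most $0.04$.

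Next, $\|S\psi\|\ge0.9\|\psi\|$ if $\psi$ is supported within the distance $\rho$ of $a$. For any unit vector $\psi$, let $s$ be the norm of its part outside this disc. Then $\|Z\psi\|\ge s$ and $\|S\psi\|\ge0.9\sqrt{1-s^2}-s$. One of these is at least $0.3$. Hence $\mathcal L^2\ge0.09-0.04>1/25$.

The number $\nu(P,\Omega)=\frac12\,{\rm signature}(\mathcal L)$ therefore has three properties.

(i) It does not depend on the admissible $a$ and $\rho$, by continuity.

(ii) It is unchanged if $\chi_\Omega P\chi_\Omega$ changes by less than $1/10$ in norm.

(iii) It is unchanged if $\Omega$ is replaced by a convex subset containing a disc of radius $200\lambda$. Indeed, interpolate linearly between $S$ and its compression to the subset, extended by $1$. The three bounds used above, on the norm, on the commutators and on the action near $a$, hold along the path.

For a square $B$ of side $L$, the *core* and $\Omega_B$ are the concentric squares of sides $L/2$ and $L/4$. Define $\nu_B(E)$ by (A8) with $P=P_B(E)$, $\Omega=\Omega_B$, $a$ at the center and $\rho=L/20$. Call $B$ *good at $E$* if ${\rm dist}(E,{\rm spec}\,H_B)\ge L^{-16}$ and

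$$|A_B^{-1}(z;x,y)|\le L^{-100}\quad\text{for }z\in\Gamma_E,\ x\text{ in the core},\ |x-y|\ge10^{-6}L.\tag{A9}$$

Both $\nu_B$ and goodness depend only on the disorder in $B$.

Now let a good square $B$ lie in a regular square $B'$ of side $L'\le L^{4/3}$, with ${\rm dist}(E,{\rm spec}\,H_{B'})\ge L'^{-16}$. By (A5), (A6) and (A9), the core rows of $A_B^{-1}$ and $A_{B'}^{-1}$ differ by at most $L^{-76}$. Insert this into (A4) and use the locality of $G^0$. The sums below have at most $L^{10}$ terms, so

$$\sum_{X_x\in\Omega_B,\ y}|(P_B-P_{B'})(x,y)|\le L^{-20},\qquad \sum_{X_x\in\Omega_B,\ |x-y|>2\cdot10^{-6}L}|P_B(x,y)|\le L^{-20}.\tag{A10}$$

Thus $P_{B'}$ is $(2\cdot10^{-6}L)$-local on $\Omega_B$, and $\nu(P_{B'},\Omega_B)=\nu_B$. The case $B'=B$ is included.

*5. The initial scale.* Fix $E=E_-$ or $E=E_+$. Call a square *bad* if it is not good or if its index is wrong. A wrong index means $\nu_B\ne0$ at $E_-$, and $\nu_B=0$ at $E_+$. We shall prove that every square of side $L\ge V^{-10}$ satisfies

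$$\mathbb P\{B\text{ is bad}\}\le L^{-9}.\tag{A11}$$

In this step let $L\le V^{-20}$. Let $F$ be the level set of the partially filled band. For $n\in F$ put $\xi_n=\Lambda_n+E_n-E_F+\Sigma_{nn}(E_F)$, where $\Sigma$ refers to the infinite lattice, and put $b=V^{250}$. We require that

- $B$ is regular and $|\xi_n|\ge b$ for all $n\in F\cap B$;
- ${\rm dist}(E_F,{\rm spec}\,h_B)\ge L^{-16}$ and ${\rm dist}(E,{\rm spec}\,H_B)\ge L^{-16}$.

By the two Wegner bounds, these conditions fail with probability at most $2L^2b/W+CL^{-13}\le L^{-9}$. We show that under them $B$ is not bad.

At the sites of $F$ outside $B$ where $|\xi_n|<b$, add $2b$ to $E_n$. This changes neither $h_B$ nor $\Sigma$. Mark the resulting infinite volume operators by a tilde. On the line $\operatorname{Re}z=E_F$, the diagonal of the matrix inverted in (A1) now has modulus at least $c(b+|\operatorname{Im}z|)$. Its off-diagonal part is $O(V^q)$, and $V^q/b\le V^{50}$. The Neumann series gives $|\tilde G(n,m)|\le Cb^{-1}e^{-|n-m|}$ on the contour defining $1-\tilde Q$. So $\tilde Q$ has range $\ell$ up to negligible errors. By the resolvent identity, it agrees negligibly with $Q_B$ on the rows farther than $\ell$ from $\partial B$.

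Next integrate (A1) around the filled part of the band. The off-diagonal terms contribute $O(V^q/b)$. The $n$-th diagonal term contributes $1+O(V^2)$ if $\xi_n<0$, and zero otherwise. The projector on each whole band is within $O(V)$ of the coordinate projector on its level set. It follows that $\tilde Q=Q_0+O(V)$, where $Q_0$ is a coordinate projector equal to $1$ on the tracks and the buffer.

Let $\chi$ project on the tracks and put $p=1-\tilde Q$. Then

$$\Lambda^0\chi p-\chi p\,\tilde h=-\chi(\tilde h-\Lambda^0)p=O(V^2),$$

because one hop from the tracks ends on the tracks or in the buffer. On the tracks $\Lambda^0\ge-1/10$, whereas $\tilde h\le E_F<-0.3$ on the range of $p$. This separation of spectra gives $\|\chi p\|=O(V^2)$.

Write $H_f=\tilde H_0-D$ for the Hamiltonian without Pauli blocking. Both $(1-\tilde\Pi)\chi_{\mathcal S}$ and $(1-\tilde\Pi)H_f\chi_{\mathcal S}$ are $O(V^2)$. Hence

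$$(\tilde H-H_f)\chi_{\mathcal S}=O(V^2),\qquad \chi_{\mathcal S}(\tilde H-H_f)\chi_{\mathcal S}=O(V^4).\tag{A12}$$

The operator $\tilde H$ is within $O(V)$ of the diagonal operator $(Q_0\otimes Q_0)(\Lambda^0_{n_1}+\Lambda^0_{n_2}-D)$. By (P2), the latter has the isolated eigenvalue $-1$ with eigenspace $\ell^2(\mathcal S)$. Degenerate perturbation theory applies in operator norm, and by (A12) Pauli blocking affects it only in the third order. After a unitary transformation $1+O(V)$, the block of $\tilde H$ near $-1$ is $-1+V^2K+O(V^3+W)$. Therefore ${\rm dist}(E_\pm,{\rm spec}\,\tilde H)\ge cV^2$, and

$$\tilde P(E_-)=P_0+O(V),\qquad \tilde P(E_+)=P_0+P_K+O(V^{1/2}),\tag{A13}$$

where $P_0$ is a coordinate projector orthogonal to $\chi_{\mathcal S}$.

For $z\in\Gamma_E$ and a small constant $\kappa$, expand

$$(\tilde H-z)^{-1}=\kappa(\tilde H-\bar z)\sum_{j\ge0}\big(1-\kappa|\tilde H-z|^2\big)^j .$$

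The terms with $j>V^{-4}\ell$ are negligible. So $\tilde A^{-1}$ has range $CV^{-4}\ell^2\ll L$, up to negligible errors. The identity (A5), with $\tilde A^{-1}$ as the left factor, shows that the core rows of $A_B^{-1}$ and $\tilde A^{-1}$ agree negligibly. Thus $B$ is good, and by (A4) $P_B$ agrees negligibly with $\tilde P$ on $\Omega_B$. By (ii) and (A13), $\nu_B(E_-)=0$ and $\nu_B(E_+)=\nu(P_K,\Omega_B)$.

Finally we use the theorem of Loring and Schulz-Baldes [19]. For a projector with bounded commutators $[X_j,P]$, large $\rho$, and a disc $\Omega$ of radius greater than $2\rho$, it identifies half the signature of (A8) with the Fredholm index pairing of $P$. For a periodic projector this pairing is the Chern number, up to a sign convention. The kernel of $P_K$ decays exponentially, so the theorem and (iii) give $\nu(P_K,\Omega_B)=\pm1$. Hence $B$ is not bad.

*6. All scales.* We follow the scheme of multiscale analysis [21]. Let $B'$ have side $L'>V^{-20}$, and assume (A11) for $L=\lceil L'^{3/4}\rceil$. We require that

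- $B'$ is regular and contains no two disjoint bad squares of side $L$;
- the spectra for $B'$ and for all its subsquares of side $10L$ are at least $L'^{-16}$ away from $E$.

By independence and (A7), these conditions fail with probability at most $L'^4L^{-18}+CL'^{-11}\le L'^{-9}$. Under them, all bad squares of side $L$ lie in one square $B_*$ of side $3L$. Let $\hat B$ be the concentric square of side $10L$.

Fix $y$ and $z\in\Gamma_E$, and put $f(x)=|A_{B'}^{-1}(z;x,y)|$. Let $x$ be at least $20L$ away from $y$ and from $\partial B'$. If the square of side $L$ centered at $x$ is good, then (A5), (A6) and (A9) give

$$f(x)\le L^{-98}\max_{|x'-x|\le L}f(x')+\text{negligible}.$$

Otherwise $x\in B_*$, and we first apply (A5) with $\hat B$. This costs a factor $CL^2L'^{16}$ and moves $x$ to the neighborhood of $\partial\hat B$. The centered squares there are good, so the previous bound applies. In both cases

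$$f(x)\le L^{-1}\max_{|x'-x|\le12L}f(x')+\text{negligible}.$$

For $x$ in the core of $B'$ and $|x-y|\ge10^{-6}L'$, we can iterate this $cL'^{1/4}$ times. Since $f\le2L'^{16}$, the result is negligible. So $B'$ is good.

To find its index, choose a square $\Omega\subset\Omega_{B'}$ of side $L'/20$ at a distance greater than $L$ from $B_*$. By (A10) and (iii), $\nu_{B'}=\nu(P_{B'},\Omega)$. The set $\Omega$ is covered by at most $L'^2$ sets $\Omega_B$, where each $B$ has side $L$ and is not bad. By (A10), $P_{B'}$ is therefore $(2\cdot10^{-6}L)$-local on all of $\Omega$. We may now use (i) and (iii) with this smaller range. For $B$ in the middle of $\Omega$ they give $\nu(P_{B'},\Omega)=\nu(P_{B'},\Omega_B)=\nu_B$. So $B'$ is not bad, and (A11) holds at all scales.

*7. Propagation.* As in Ref. [22], we show that slow transport makes squares good. Suppose that $\mathcal P_T(T^\gamma)<T^{-110}$ along a sequence $T\to\infty$. Choose $\gamma<\gamma'<1/2$, and take $\varepsilon$ so small that $\gamma'(2+3\varepsilon)<1$ and $3\varepsilon<\gamma$. Let $B$ be a square whose side $L$ is of the order $T^{\gamma'}$. We claim that $B$ is good with probability $1-o(1)$, uniformly in $E\in I$.

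Put $\eta=L^{-2-3\varepsilon}$, so that $T\eta$ grows as a power of $T$. With probability $1-o(1)$ the square is regular, ${\rm dist}(E,{\rm spec}\,H_B)\ge\eta$, and

$$\sum_{x\in B}\ \sum_{|y-x|>T^\gamma}\big[w_T(x,y)+w_T(y,x)\big]\le L^3T^{-110}.$$

Here we used (A7), periodicity and Markov's inequality.

Split the infinite volume resolvent in (A3) using $1=g(H)+[1-g(H)]$. For $\operatorname{Im}z\ge1/T$ we have $(H-z)^{-1}=i\int_0^\infty e^{it(z-H)}dt$. The Cauchy–Schwarz inequality gives

$$|\langle y|g(H)(H-z)^{-1}\Pi|x\rangle|^2\le T^2w_T(x,y).$$

The adjoint inequality covers $\operatorname{Im}z\le-1/T$.

For $z$ within $\eta$ of $\Gamma_E$, the function $(1-g(u))/(u-z)$ is uniformly smooth on the spectrum of $H$. Its Chebyshev expansion shows that the second part of the resolvent has range $C\ell^2\ll T^\gamma$ on the core rows, up to negligible errors. The negligible tails of $H$ do not spoil this, because the Chebyshev recursion accumulates errors only polynomially.

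Consequently, for such $z$ with $|\operatorname{Im}z|\ge1/T$, each core row of $A_{\mathbb Z^2}^{-1}$ has norm at most $CT^{-53}$ beyond the distance $T^\gamma$. Apply (A5) with $A_{\mathbb Z^2}^{-1}$ as the left factor, and use $\|A_B^{-1}\|\le1+T$. For $x,y$ as in (A9) we obtain

$$|A_B^{-1}(z;x,y)|\le CT^{-52}\le CL^{-104}.\tag{A14}$$

It remains to cross the real axis. In the rectangle $|\operatorname{Re}z-E|\le\eta/2$, $|\operatorname{Im}z|\le1/T$, this matrix element is analytic and bounded by $C/\eta$. Multiply it by $e^{-T^2(z-E)^2}$. The product obeys (A14) on the horizontal sides and is negligible on the vertical sides. On the line $\operatorname{Re}z=E$ the factor has modulus at least $1$, so the maximum principle extends (A14) to this line. The same argument applies at the crossing $z=-4$. Thus $B$ is good, as claimed.

Now take a square $B'$ of side $10L$, and two disjoint squares $B_1,B_2\subset\Omega_{B'}$ of side $L$ which differ by a period of the clean Hamiltonian. At each $E\in I$, with probability $1-o(1)$, all three are good and $B'$ is regular. Then (A10) and (iii) give $\nu_{B_1}=\nu_{B'}=\nu_{B_2}$. But $\nu_{B_1}$ and $\nu_{B_2}$ are independent and identically distributed. So $\pi(E)=\mathbb P\{\nu_{B_1}(E)=0\}$ satisfies

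$$\pi(E)\,[1-\pi(E)]=o(1)\qquad\text{uniformly in }E\in I.\tag{A15}$$

By (A11), $\pi(E_-)\to1$ and $\pi(E_+)\to0$. The index can change only when $E$ crosses an eigenvalue of $H_{B_1}$. Hence (A7) gives $|\pi(E)-\pi(E')|=o(1)$ for $|E-E'|\le\eta$. Going from $E_-$ to $E_+$ in steps of at most $\eta$, we find an energy at which $\pi(E)=1/2+o(1)$. This contradicts (A15) and proves (b). ∎
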